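\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
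\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}

\begin{document}

\title[Affine pavings of convolution fibers]{Affine pavings of convolution fibers: classification and generic non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haines, and later de Cataldo, Haines and Li, asked about pavings by affine spaces for the fibers of convolution morphisms. We show that such pavings do not exist in general, and we determine exactly which Schubert varieties in the affine Grassmannian can be convolved arbitrarily often with paved fibers. For a simple group they are the minuscule ones and, in type $A$, those attached to symmetric powers of the standard representation and their duals. We also show that failure is the typical behavior. If $h$ is the Coxeter number and $(n-1)(h-2)>2$, then almost every $n$-fold convolution fiber of the expected dimension has cohomology in odd degree. This includes two-fold convolution for $\GL_5$.
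\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of Main Results}
Let $G$ be a connected reductive group over an algebraically closed field $k$, with Borel pair $B\supset T$. Dominant cocharacters $\mu_\bullet=(\mu_1,\dots,\mu_n)$ determine a convolution morphism
$$
\Gr_{\leq\mu_1}\,\widetilde\times\,\cdots\,\widetilde\times\,\Gr_{\leq\mu_n}\longrightarrow \Gr_G
$$
from a twisted product of Schubert varieties to the affine Grassmannian. Let $F(\mu_\bullet;\lambda)$ be its reduced fiber over $t^\lambda$, for $\lambda$ dominant. This is a projective variety of dimension at most
$$
D=\langle\rho,\mu_1+\dots+\mu_n-\lambda\rangle .
$$
The number of its $D$-dimensional components is the multiplicity $c(\mu_\bullet;\lambda)$ of $V_\lambda$ in the representation $V_{\mu_1}\otimes\dots\otimes V_{\mu_n}$ of the dual group $\widehat G$. The Springer fibers of $\GL_n$ are examples.

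Haines proved that these fibers are paved by affine spaces when the $\mu_i$ are minuscule, and asked what happens for other $\mu_i$ \cite[Question 3.9]{Hai06}. Whether every convolution fiber has such a paving is recorded as an open problem in \cite[Rem.\,2.5.4]{dCHL18}. In \cite{Hai25} Haines obtained pavings by products $\bbA^a\times\bbG_m^f$, called \emph{cellular pavings}, and in \cite{Hai26} he described such pavings by alcove walks, with one factor $\bbG_m$ for each fold. This leaves open whether the factors $\bbG_m$ come from the method or from the varieties themselves. We show that they come from the varieties.

Call a dominant cocharacter $\mu$ \emph{elementary} if its image in each simple factor of $G_{\rm ad}$ is of one of the following kinds:
\begin{itemize}
\item it is zero or minuscule;
\item the factor has type $A_r$ and the image is a multiple of $\omega_1^\vee$ or of $\omega_r^\vee$.
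\end{itemize}
We assume throughout that ${\rm char}\,k$ does not divide $|\pi_1(G_{\rm der})|$. In the first theorem we also assume that ${\rm char}\,k\neq2$ if $G$ has a factor of type $C_r$ ($r\geq2$) or $B_3$, and that ${\rm char}\,k\neq3$ if it has a factor of type $G_2$.

\begin{thmx}[Proposition \ref{paving_prop} and Theorem \ref{A_body}]\label{Thm_A}
For a set $\Sigma$ of dominant cocharacters, the following are equivalent.
\begin{enumerate}
\item[(1)] Every fiber $F(\mu_\bullet;\lambda)$ with all $\mu_i\in\Sigma$ is paved by affine spaces.
\item[(2)] Every such fiber has $H^{\rm odd}(F,\bbF_\ell)=0$ for all primes $\ell\neq{\rm char}\,k$.
\item[(3)] Every element of $\Sigma$ is elementary.
\end{enumerate}
If $\mu$ is not elementary, then for every large $n$ some $n$-fold fiber $F(\mu,\dots,\mu;\lambda)$ has odd cohomology.
\end{thmx}

In particular, all convolution fibers of $G$ are paved by affine spaces if and only if every simple factor of $G_{\rm ad}$ has type $A_1$.

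The second theorem fixes $n\geq2$ and lets the cocharacters grow. Suppose that $G_{\rm ad}$ is simple, of rank $r$ and Coxeter number $h$, with $N=rh/2$ positive roots. Put
$$
e=(n-1)N-nr,\qquad\text{so that}\qquad e>0\iff(n-1)(h-2)>2 .
$$
Let $L$ be the lattice of tuples $(\mu_\bullet;\lambda)$ such that $\sum_i\mu_i-\lambda$ lies in the coroot lattice. The \emph{tensor cone} $\calC\subset L_\bbR$ is generated by the tuples with $c(\mu_\bullet;\lambda)\neq0$. Over a finite field, the number of points of the fiber is a polynomial
\begin{equation}\label{count_eq}
\#F(\mu_\bullet;\lambda)(\bbF_q)=\sum_{j\geq0}f_j\,q^{D-j},\qquad f_0=c(\mu_\bullet;\lambda).
\end{equation}

\begin{thmx}[proved in \S\ref{B_proof}]\label{Thm_B}
Let $(\mu_\bullet;\lambda)\in L$ tend to infinity in a closed cone whose nonzero points are interior to $\calC$. Write $F=F(\mu_\bullet;\lambda)$.
\begin{enumerate}
\item[(1)] For each $j$, the ratio $f_j/f_0$ tends to the coefficient of $v^j$ in $(1-v)^e$.
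\item[(2)] We have $\liminf\,\dim H^{2D-1}(F,\bbQ_\ell)/f_0\geq e$.
\item[(3)] If $e>0$, then with finitely many exceptions $F$ has no paving by affine spaces. More precisely, every cellular paving of $F$ has a cell with at least $e$ factors $\bbG_m$.
\end{enumerate}
\end{thmx}

Thus for $e>0$ the paved fibers have density zero in the tensor cone. For $n=2$ the fiber is an intersection of two translated Schubert varieties, and part (3) applies in every type other than $A_1,A_2,A_3$ and $B_2$. In \S\ref{A2_example} we exhibit a six-dimensional fiber for $\SL_3$ with $14000\,q^6-245\,q^5+\cdots$ points.

We do not decide the existence of a paving for every individual fiber. For fixed $n\geq 2$ and a fixed simple type, our results decide whether all fibers are paved except in four cases: types $A_2,A_3,B_2$ with $n=2$, and type $A_2$ with $n=3$.

\subsection{Relation to other works in the literature}
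The implication (3)$\Rightarrow$(1) in Theorem \ref{Thm_A} is the easy one. It uses the induction of \cite{Hai06}, and in type $A$ it is close to the pavings of Spaltenstein \cite{Spa76} and Shimomura \cite{Shi80}. Other positive results are known for Demazure-type maps \cite[Thm.\,2.5.2]{dCHL18}. Richardson varieties are convolution fibers in finite flag varieties; see \cite{AP26,GLL26} for recent work involving their pavings.

The main step in the converse is Proposition \ref{key_prop}. If the shifted constant sheaf on $\Gr_{\leq\mu}$ is not perverse, then the defect appears $n$ times in its $n$-th convolution power. It can be cancelled in the stalks only by contributions from near the walls of the Weyl chamber. A random walk with drift spends a bounded expected time there, so for large $n$ the defect survives. The geometry behind this estimate is the folding procedure for alcove walks \cite{GL05,PRS09}, together with the comparison of distant orbits with semi-infinite orbits used in \cite[\S5]{Hai26}.

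To find the Schubert varieties to which this applies, we use Howe's list of representations with one-dimensional weight spaces \cite{How95}. Three entries of that list give rationally smooth Schubert varieties which are not elementary. For them the obstruction is $2$- or $3$-torsion, of the kind computed by Juteau for minimal nilpotent orbits \cite{Jut08}.

The product over non-simple roots in \eqref{atom_eq} is known from the study of atomic and pre-canonical bases of the spherical Hecke algebra; see \cite{LPP22}. Theorem \ref{Thm_B} combines it with the slow variation of tensor product multiplicities inside the tensor cone.

\section{Notation}

\subsection{Group theory notation}
Write $B=TU$. Let $\Phi^+\supset\Delta$ be the positive and the simple roots, $\rho$ the half-sum of the positive roots, and $W_0$ the Weyl group, with longest element $w_0$. For $\mu\in X_*(T)^+$ put $d_\mu=\langle2\rho,\mu\rangle$ and $\mu^*=-w_0\mu$. Let
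$$
\chi_\mu=\sum_\nu m_\mu(\nu)z^\nu
$$
be the character of the complex representation $V_\mu$, and let $\Omega(\mu)$ be its set of weights.

\subsection{Affine Grassmannian notation}\label{Gr_notation}
Let $K=L^+G$, let $I\subset K$ be the standard Iwahori subgroup, and let $I_{\bf b}$ be the Iwahori subgroup of an alcove ${\bf b}$ in the apartment of $T$. We write $t^\nu$ also for the corresponding point of $\Gr_G=LG/K$. Put $\Gr_\mu=Kt^\mu$ and $S_\nu=LU\,t^\nu$, and let $\Gr_{\leq\mu}$ be the closure of $\Gr_\mu$. With $\inv$ denoting relative position,
$$
F(\mu_\bullet;\lambda)=\{(x_0,\dots,x_n)\mid x_0=t^0,\ x_n=t^\lambda,\ \inv(x_{i-1},x_i)\leq\mu_i\}.
$$
All varieties carry their reduced structure.

Under our assumption on the characteristic, the reduced connected components of $\Gr_G$ are partial affine flag varieties for $G_{\rm sc}$ \cite[\S6]{PR08}. Hence $F(\mu_\bullet;\lambda)$ is a product of convolution fibers, one for each simple factor of $G_{\rm ad}$. Each of these may be computed in a $z$-extension of that factor, for instance in a general linear group in type $A$.

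\subsection{Pavings}
A paving is a finite filtration by closed subvarieties whose successive differences are of a prescribed kind. By the long exact sequences for cohomology with compact support, a projective variety paved by affine spaces has no odd cohomology. This is the implication (1)$\Rightarrow$(2) of Theorem \ref{Thm_A}.

\section{Stalks and characters}

Let $\Lambda$ be $\bbF_\ell$ or $\bbQ_\ell$, where $\ell\neq{\rm char}\,k$. All complexes on $\Gr_G$ will be $K$-equivariant constructible complexes of $\Lambda$-modules with bounded support. We use the following results of Mirkovi\'c and Vilonen \cite[\S\S3, 4, 6, 14]{MV07}.
\begin{enumerate}
\item[(MV1)] The variety $S_\nu\cap\Gr_\mu$ has $m_\mu(\nu)$ irreducible components, all of dimension $\langle\rho,\mu+\nu\rangle$.
\item[(MV2)] If $\calQ$ is perverse, then $H^*_c(S_\nu,\calQ)$ is concentrated in degree $\langle2\rho,\nu\rangle$. We put $\ch\calQ=\sum_\nu\dim H_c^*(S_\nu,\calQ)\,z^\nu$. It is nonzero if $\calQ\neq0$.
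\item[(MV3)] Convolution is exact in each variable for the perverse $t$-structure, and $\ch(\calQ*\calQ')=\ch\calQ\cdot\ch\calQ'$.
\end{enumerate}

Let $\calA_\mu=\Lambda_{\Gr_{\leq\mu}}[d_\mu]$. It lies in perverse degrees $\leq0$. By (MV2),
\begin{equation}\label{MV_eq}
H_c^*\big(S_\nu,\pH^{-j}(\calA_\mu)\big)\cong H_c^{2\langle\rho,\mu+\nu\rangle-j}(S_\nu\cap\Gr_{\leq\mu},\Lambda).
\end{equation}
In particular $\ch\pH^0(\calA_\mu)=\chi_\mu$.

For a complex $\calF$ in perverse degrees $\leq0$ and for $\lambda$ dominant, define
$$
h^j_\lambda(\calF)=\dim\calH^{-d_\lambda-j}(\calF)_{t^\lambda},\qquad h_\lambda(\calF)=\sum_jh_\lambda^j(\calF)\,u^j.
$$
Only $j\geq0$ occur. Proper base change gives
\begin{equation}\label{fiber_eq}
h^j_\lambda(\calA_{\mu_1}*\dots*\calA_{\mu_n})=\dim H^{2D-j}\big(F(\mu_\bullet;\lambda),\Lambda\big).
\end{equation}

Inequalities between polynomials or power series are meant coefficient by coefficient. We evaluate characters by the ring homomorphism
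$$
\Big\|\sum_\nu a_\nu z^\nu\Big\|=\sum_\nu a_\nu\,2^{\langle\rho,\nu\rangle}.
$$

\begin{lem}\label{lower_lem}
There is a constant $\gamma>0$, depending only on $G$, such that every perverse $\calQ$ satisfies
$$
\sum_\lambda2^{\langle\rho,\lambda\rangle}\,h^0_\lambda(\calQ)\ \geq\ \gamma\,\|\ch\calQ\|.
$$
\end{lem}

\begin{proof}
On $\Gr_\lambda$ the cohomology sheaves of $\calQ$ are constant and lie in degrees $\leq-d_\lambda$. By (MV1), the group $H_c^{\langle2\rho,\nu\rangle}(S_\nu\cap\Gr_\lambda,\calQ)$ therefore has dimension $m_\lambda(\nu)h^0_\lambda(\calQ)$. Summing over the strata gives $\ch\calQ\leq\sum_\lambda h^0_\lambda(\calQ)\chi_\lambda$. Since $V_\lambda$ is a quotient of a Verma module, $\gamma\|\chi_\lambda\|\leq2^{\langle\rho,\lambda\rangle}$ with $\gamma=\prod_{\beta\in\Phi^+}(1-2^{-\langle\rho,\beta^\vee\rangle})$.
\end{proof}

\section{Iwahori orbits in a Schubert variety}

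\subsection{Dependence on the alcove}
Fix a dominant $\mu$. Each alcove ${\bf b}$ partitions $\Gr_{\leq\mu}$ into the pieces
$$
X_{{\bf b},\nu}=\Gr_{\leq\mu}\cap I_{\bf b}t^\nu,\qquad\nu\in X_*(T).
$$

\begin{lem}\label{alcove_lem}
\begin{enumerate}
\item[(a)] The piece $X_{{\bf b},\nu}$ is empty unless $\nu\in\Omega(\mu)$.
\item[(b)] As ${\bf b}$ varies, only finitely many partitions of $\Gr_{\leq\mu}$ arise.
\item[(c)] If $I_{\bf b}=t^{-\lambda}It^\lambda$, and $\langle\alpha,\lambda\rangle$ is large enough for all $\alpha\in\Delta$, then $X_{{\bf b},\nu}=\Gr_{\leq\mu}\cap S_\nu$ for all $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be an element of the extended affine Weyl group. Let $R_w$ be the finite set of affine roots $\pm y(a)$, with $y\leq w$ and $a$ simple. Let $U_{w,{\bf b}}$ be generated by those root subgroups $U_b$, $b\in R_w$, which lie in $I_{\bf b}$. We claim that every point of $IwI/I$ has the form $g\,yI$ with $g\in U_{w,{\bf b}}$ and $y\leq w$.

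This is clear in length zero. Otherwise write $w=w's_a>w'$. By induction the point is $s_a$-adjacent to some $g'y'I$ with $g'\in U_{w',{\bf b}}$ and $y'\leq w'$. Its translate by $g'^{-1}$ lies on the projective line through $y'I$ and $y's_aI$. One of the two groups $U_{\pm y'(a)}$ lies in $I_{\bf b}$, and the line is the union of the orbits of these two points under that group. This proves the claim.

Apply the claim to the finitely many cells lying over $\Gr_{\leq\mu}$. Every point of $\Gr_{\leq\mu}$ is then $g\,t^\nu$, where $t^\nu\in\Gr_{\leq\mu}$ and $g$ is a product of elements of root subgroups $U_b\subset I_{\bf b}$, with $b$ in a fixed finite set $R$. This gives (a). It also shows that the partition depends only on the subset $\{b\in R\mid U_b\subset I_{\bf b}\}$, which gives (b). In the situation of (c), all roots in this subset have positive vector part, so $g\in LU$.
\end{proof}

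\subsection{Pavings for elementary cocharacters}

\begin{lem}\label{cell_lem}
If $\mu$ is elementary, then every nonempty $X_{{\bf b},\nu}$ is an affine space.
\end{lem}

\begin{proof}
We may treat each simple factor separately. If $\mu$ is central or minuscule, then $\Gr_{\leq\mu}$ is a flag variety of $G$. The image of $I_{\bf b}\cap K$ in $G$ is a Borel subgroup containing $T$. Each of its orbits contains exactly one point $t^\nu$, so these Schubert cells are the pieces $X_{{\bf b},\nu}$.

Up to duality and central translation, the remaining case is $G=\GL_d$ and $\mu=(m,0,\dots,0)$. Put $L_\nu=\bigoplus_it^{\nu_i}k[\![t]\!]e_i$. Then $\Gr_{\leq\mu}$ consists of all lattices of colength $m$ in $L_0$. The monomials $t^ae_i$ can be numbered as $(y_s)_{s\in\bbZ}$, with $ty_s=y_{s+d}$, so that $I_{\bf b}$ is the stabilizer of the lattices spanned by $\{y_{s'}\mid s'\geq s\}$, $s\in\bbZ$.

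A lattice in $I_{\bf b}L_\nu$ has the same leading monomials as $L_\nu$. By row reduction it has a unique $k[\![t]\!]$-basis of the form
$$
v_i=t^{\nu_i}e_i+\sum_yc_{i,y}\,y,
$$
where $y$ runs over the finitely many monomials outside $L_\nu$ which come after $t^{\nu_i}e_i$. Every choice of the $c_{i,y}$ occurs, because $t^{\nu_i}e_i\mapsto v_i$ defines an element of $I_{\bf b}$. The $c_{i,y}$ are among the standard coordinates on a Schubert cell in a finite-dimensional Grassmannian, so they identify the orbit with an affine space. For $\nu\in\Omega(\mu)$, the lattice lies in $L_0$ exactly when $c_{i,y}=0$ for all $y\notin L_0$. Thus $X_{{\bf b},\nu}$ is a coordinate subspace.
\end{proof}

\begin{prop}\label{paving_prop}
If all $\mu_i$ are elementary, then $F(\mu_\bullet;\lambda)$ is paved by affine spaces.
\end{prop}

\begin{proof}
For $n=1$ the fiber is empty or a point. For $n>1$, the coordinate $x_{n-1}$ maps the fiber to $Z=t^\lambda\Gr_{\leq\mu_n^*}$. By Lemma \ref{cell_lem}, the nonempty intersections $Z\cap It^\nu$ pave $Z$ by affine spaces. The orbit map $I\to It^\nu$ has a section, given by a product of root subgroups. Hence the preimage of $Z\cap It^\nu$ is isomorphic to
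$$
(Z\cap It^\nu)\times F(\mu_1,\dots,\mu_{n-1};\nu^+),
$$
where $\nu^+$ is the dominant conjugate of $\nu$. We conclude by induction.
\end{proof}

\section{Odd cohomology in long convolutions}

Until \S\ref{A_proof} we assume that $G_{\rm ad}$ is simple, and we fix a noncentral dominant $\mu$. Write $\calA=\calA_\mu$ and $\calP=\pH^0(\calA)$.

\subsection{An upper bound for stalks}

\begin{lem}\label{upper_lem}
For each $j\geq0$ there is a constant $C_j$ such that, for all $n$,
$$
\sum_\lambda2^{\langle\rho,\lambda\rangle}\,h^j_\lambda(\calP^{*n})\ \leq\ C_j\,\|\chi_\mu\|^n .
$$
\end{lem}

\begin{proof}
\emph{Step 1: one convolution.} For dominant $\kappa,\lambda$ let $i_\kappa$ be the inclusion of $\Gr_\kappa$, and put
$$
b_{\kappa\lambda}(u)=h_\lambda\big(i_{\kappa!}\Lambda[d_\kappa]*\calP\big).
$$
This is a polynomial in $u$, by (MV3). Filter a complex $\calF$ in perverse degrees $\leq0$ by the strata $\Gr_\kappa$, and then by its cohomology sheaves, which are constant on each stratum. We obtain
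\begin{equation}\label{recursion_eq}
h_\lambda(\calF*\calP)\leq\sum_\kappa h_\kappa(\calF)\,b_{\kappa\lambda}(u).
\end{equation}

Let $\calP^\vee$ be the perverse sheaf on $\Gr_{\leq\mu^*}$ obtained from $\calP$ by inversion in $LG$. Put $Y_{\kappa\lambda}=\Gr_{\leq\mu^*}\cap t^{-\lambda}\Gr_\kappa$. By base change,
$$
b_{\kappa\lambda}(u)=\sum_j\dim H_c^{d_\kappa-d_\lambda-j}(Y_{\kappa\lambda},\calP^\vee)\,u^j .
$$
Apply Lemma \ref{alcove_lem} to $\mu^*$ and $I_{\bf b}=t^{-\lambda}It^\lambda$. The variety $Y_{\kappa\lambda}$ is the union of the pieces $X_{{\bf b},\kappa'-\lambda}$ for $\kappa'\in W_0\kappa$. We need four properties of $b_{\kappa\lambda}$.

(i) \emph{If $b_{\kappa\lambda}\neq0$, then $\lambda-\kappa\in\Omega(\mu)$.} By Lemma \ref{alcove_lem}(a), $\lambda-\kappa'\in\Omega(\mu)$ for some $\kappa'\in W_0\kappa$. If $\langle\alpha,\kappa'\rangle<0$ for a simple root $\alpha$, then $\lambda-s_\alpha\kappa'$ lies on the string between $\lambda-\kappa'$ and $s_\alpha(\lambda-\kappa')$. So we may replace $\kappa'$ by $s_\alpha\kappa'$, and repeat until $\kappa'=\kappa$.

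(ii) \emph{There is a constant $C\geq1$ with $b_{\kappa\lambda}(1)\leq C$ for all $\kappa,\lambda$.} Indeed, by Lemma \ref{alcove_lem}(b) only finitely many subvarieties $Y_{\kappa\lambda}$ occur.

(iii) \emph{We have $b_{\kappa\lambda}(0)\leq m_\mu(\lambda-\kappa)$.} The fiber of $\calA\to\calP$ lies in perverse degrees $\leq-1$, so the constant term is unchanged when $\calP$ is replaced by $\calA$. It is therefore the number of components of $Y_{\kappa\lambda}$ of dimension $\langle\rho,\kappa+\mu-\lambda\rangle$. Since $Y_{\kappa\lambda}$ is isomorphic to an open subset of $F(\kappa,\mu;\lambda)$, this number is at most $c(\kappa,\mu;\lambda)\leq m_\mu(\lambda-\kappa)$.

(iv) \emph{There is an $M$ such that $b_{\kappa\lambda}(u)$ is constant whenever $\langle\alpha,\lambda\rangle\geq M$ for all $\alpha\in\Delta$.} We call such $\lambda$ \emph{deep}. For $M$ large, $\kappa'-\lambda\in\Omega(\mu^*)$ forces $\kappa'$ to be dominant. Lemma \ref{alcove_lem}(c) then gives $Y_{\kappa\lambda}=\Gr_{\leq\mu^*}\cap S_{\kappa-\lambda}$, and (MV2) applies.

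Together these give
\begin{equation}\label{step_eq}
b_{\kappa\lambda}(u)\leq m_\mu(\lambda-\kappa)\cdot
\begin{cases}1&\text{if $\lambda$ is deep},\\ (1-Cu)^{-1}&\text{otherwise}.\end{cases}
\end{equation}

\emph{Step 2: a random walk.} Let $\xi_1,\xi_2,\dots$ be independent random cocharacters, each equal to $\nu$ with probability $m_\mu(\nu)2^{\langle\rho,\nu\rangle}/\|\chi_\mu\|$. Let $V$ be the number of indices $i\geq1$ for which $\xi_1+\dots+\xi_i$ is not deep. For $\alpha\in\Delta$, pairing $\nu$ with $s_\alpha\nu$ gives
$$
\mathbb E\langle\alpha,\xi_1\rangle=\frac1{2\|\chi_\mu\|}\sum_\nu m_\mu(\nu)\,2^{\langle\rho,\nu\rangle}\,\langle\alpha,\nu\rangle\big(1-2^{-\langle\alpha,\nu\rangle}\big).
$$
Every term is nonnegative. Some term is positive, because $G_{\rm ad}$ is simple and $\mu$ is not central.

The steps are bounded. By Hoeffding's inequality, the probability that $\xi_1+\dots+\xi_i$ is not deep decays exponentially in $i$. If $V\geq m$, then this event occurs for some $i\geq m$. So $V$ has an exponentially decaying tail, and all its moments are finite.

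\emph{Step 3.} Iterate \eqref{recursion_eq} and insert \eqref{step_eq}. This bounds $h_\lambda(\calP^{*n})$ by a sum over sequences of dominant cocharacters from $0$ to $\lambda$. Dropping the condition of dominance only increases the sum. Hence
$$
\sum_\lambda2^{\langle\rho,\lambda\rangle}h_\lambda(\calP^{*n})\ \leq\ \|\chi_\mu\|^n\;\mathbb E\big[(1-Cu)^{-V}\big].
$$
The coefficient of $u^j$ in $(1-Cu)^{-V}$ is at most $(CV)^j$. We may take $C_j=C^j\,\mathbb E[V^j]$.
\end{proof}

\subsection{Failure of perversity is visible in the fibers}

\begin{prop}\label{key_prop}
Suppose that $\calA$ is not perverse, and let $a\geq1$ be minimal with $\pH^{-a}(\calA)\neq0$. Then for every large $n$ there is a $\lambda$ such that the $n$-fold fiber satisfies
$$
H^{2D-a}\big(F(\mu,\dots,\mu;\lambda),\Lambda\big)\neq0 .
$$
\end{prop}

\begin{proof}
Put $\psi=\ch\pH^{-a}(\calA)$, so that $\|\psi\|>0$. The exactness in (MV3) gives a K\"unneth formula for the perverse cohomology of a convolution. It shows that $\pH^0(\calA^{*n})=\calP^{*n}$, that $\pH^{-j}(\calA^{*n})=0$ for $0<j<a$, and that $\calQ_n=\pH^{-a}(\calA^{*n})$ has character
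$$
\ch\calQ_n=n\,\chi_\mu^{n-1}\,\psi .
$$

Take stalks at $t^\lambda$ in the triangle ${}^p\tau_{\leq-a}\calA^{*n}\to\calA^{*n}\to\calP^{*n}$. The stalk of the first term in degree $-d_\lambda-a$ is that of $\calQ_n$ in degree $-d_\lambda$. We get an exact sequence
$$
\calH^{-d_\lambda-a-1}(\calP^{*n})_{t^\lambda}\longrightarrow\calH^{-d_\lambda}(\calQ_n)_{t^\lambda}\longrightarrow\calH^{-d_\lambda-a}(\calA^{*n})_{t^\lambda}.
$$
Thus $h^a_\lambda(\calA^{*n})\geq h^0_\lambda(\calQ_n)-h_\lambda^{a+1}(\calP^{*n})$. By Lemmas \ref{lower_lem} and \ref{upper_lem},
$$
\sum_\lambda2^{\langle\rho,\lambda\rangle}h^a_\lambda(\calA^{*n})\ \geq\ \|\chi_\mu\|^{n-1}\big(n\gamma\|\psi\|-C_{a+1}\|\chi_\mu\|\big).
$$
The right side is positive for large $n$. Now use \eqref{fiber_eq}.
\end{proof}

It remains to choose $\Lambda$, for each non-elementary $\mu$, so that $a$ exists and is odd.

\subsection{Rational coefficients}

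\begin{lem}\label{rational_lem}
Let $\Lambda=\bbQ_\ell$, and suppose that $m_\mu(\nu)>1$ for some $\nu$. Then $\calA$ is not perverse and $a$ is odd.
\end{lem}

\begin{proof}
By \cite{Lu83,Ka82}, the stalk of $\IC_\mu$ at $t^\nu$ has total dimension $m_\mu(\nu)$ and lies in degrees congruent to $d_\mu$ modulo $2$. The natural map $\calA\to\IC_\mu$ is an isomorphism on $\calH^{-d_\mu}$. Its cone $\calF$ is therefore nonzero, with stalks in degrees congruent to $d_\mu$. By the support conditions for $\IC_\mu$, it lies in perverse degrees $\leq-1$.

Let $b\geq1$ be minimal with $h^b_\nu(\calF)\neq0$ for some $\nu$. Then $-b$ is the top perverse degree of $\calF$. Since $d_\nu\equiv d_\mu\pmod2$, the number $b$ is even. The long exact sequence gives $\pH^{-j}(\calA)\cong\pH^{-j-1}(\calF)$ for $j\geq1$. Hence $a=b-1$.
\end{proof}

\subsection{The three remaining cases}
By \cite[Thm.\,4.6.3]{How95}, the nontrivial irreducible representations of simple Lie algebras whose weight spaces all have dimension one are the following:
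\begin{itemize}
\item the minuscule representations;
\item in type $A$, the symmetric powers of the standard representation and their duals;
\item the standard representation of $\mathfrak{so}_{2r+1}$;
\item the $7$-dimensional representation of $\mathfrak g_2$;
\item the third fundamental representation of $\mathfrak{sp}_6$.
\end{itemize}
The first two items correspond to elementary $\mu$. The next lemma treats the last three. In it, $\theta$ is the highest root of $G$, and the types refer to $G$ rather than $\widehat G$.

\begin{lem}\label{torsion_lem}
We have $\pH^{-1}(\calA)\neq0$ in each of the following cases:
\begin{enumerate}
\item[(a)] type $C_r$ with $r\geq2$, $\mu=\theta^\vee$, and $\Lambda=\bbF_2$;
\item[(b)] type $G_2$, $\mu=\theta^\vee$, and $\Lambda=\bbF_3$;
\item[(c)] type $B_3$, $\mu=\omega_3^\vee$, and $\Lambda=\bbF_2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{MV_eq} it suffices to find $\nu$ with $H_c^{2d-1}(S_\nu\cap\Gr_{\leq\mu},\Lambda)\neq0$, where $d=\langle\rho,\mu+\nu\rangle$.

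In (a) and (b) take $\nu=0$, so that $d=r$ and $d=3$ respectively. We recall the description in \cite[\S7]{NP01}. The variety $\Gr_{\leq\theta^\vee}$ is the union of $t^0$ and $\Gr_{\theta^\vee}$. The latter is a line bundle over the flag variety $Gt^{\theta^\vee}$, with weight $\beta$ on the fiber over $t^{\beta^\vee}$ for each long root $\beta$. Let $X$ be the closed union of the Schubert cells $Ut^{-\beta^\vee}$, for $\beta$ long and positive. Then $S_0\cap\Gr_{\leq\theta^\vee}$ consists of $t^0$ and the complement $E$ of the zero section in the line bundle over $X$.

The point $t^0$ does not affect $H_c^{2d-1}$. By the Gysin sequence, $H_c^{2d-1}(E,\Lambda)$ contains the cokernel of multiplication by the first Chern class,
$$
H^{2d-4}(X,\Lambda)\longrightarrow H^{2d-2}(X,\Lambda).
$$
In both types $X$ has one cell in each dimension $0,\dots,d-1$. The top cell belongs to the long simple root $\alpha$. The next belongs to $s_{\alpha'}\alpha$, where $\alpha'$ is the adjacent short simple root. By the Chevalley formula the map is multiplication by $\pm\langle\alpha,\alpha'^\vee\rangle$. This is $\pm2$ in (a) and $\pm3$ in (b), so the cokernel is $\Lambda$.

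In (c) use the usual coordinates, in which $\mu=(1,1,1)$. The set $\Omega(\mu)$ consists of the vectors $(\pm1,\pm1,\pm1)$ and $\pm\epsilon_i$. Take $\nu=(-1,0,0)$, so that $d=2$. Let $H$ be the centralizer of $\omega_1^\vee$, a Levi subgroup of type $B_2=C_2$.

A point $x\in S_\nu\cap\Gr_{\leq\mu}$ lies in the opposite semi-infinite orbit of some $t^{\nu'}$, with $\nu'\in\Omega(\mu)$ and $\nu'\leq\nu$. The first coordinate of $\nu'$ must be $-1$. Hence the limits of $x$ at $0$ and at $\infty$ under $\omega_1^\vee$ lie in the same connected component of the fixed locus $\Gr_H$. An equivariant ample line bundle has the same weight at both limits, which forces $x$ to be fixed.

That component of $\Gr_H$ meets $\Gr_{\leq\mu}$ in the Schubert variety of $H$ attached to $(-1,1,1)$. Translation by $\nu$, which is central in $H$, therefore identifies $S_\nu\cap\Gr_{\leq\mu}$ with the variety of case (a) for $r=2$.
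\end{proof}

\subsection{End of the proof of Theorem \ref{Thm_A}}\label{A_proof}
We return to a general $G$, under the assumptions on the characteristic made for Theorem \ref{Thm_A}.

\begin{thm}\label{A_body}
If $\mu$ is not elementary, then there is a prime $\ell\neq{\rm char}\,k$ with the following property. For every large $n$, some $n$-fold fiber $F(\mu,\dots,\mu;\lambda)$ has $H^{\rm odd}(F,\bbF_\ell)\neq0$.
\end{thm}

\begin{proof}
By \S\ref{Gr_notation} we may assume that $G_{\rm ad}$ is simple: in the other factors we take $\lambda=n\mu$, where the fiber is a point. By Howe's list, either Lemma \ref{rational_lem} or Lemma \ref{torsion_lem} applies to $\mu$. Proposition \ref{key_prop} then gives odd cohomology with coefficients in $\bbQ_\ell$ or $\bbF_\ell$. In the first case it also gives odd cohomology with coefficients in $\bbF_\ell$, by universal coefficients.
\end{proof}

This proves (2)$\Rightarrow$(3), and with it Theorem \ref{Thm_A}.

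\begin{rmk}
In the three cases of Lemma \ref{torsion_lem} we have $\calA=\IC_\mu$ over $\bbQ_\ell$. All the fibers then have pure rational cohomology concentrated in even degrees. So neither point counts nor rational cohomology suffice to prove Theorem \ref{Thm_A}.
\end{rmk}

\section{Generic fibers with a fixed number of factors}

In this section $G_{\rm ad}$ is simple, $n\geq2$ is fixed, and $v=q^{-1}$.

\subsection{The leading terms of the point count}
For $\beta\in\Phi^+$ we define shift operators on functions of $(\mu_\bullet;\lambda)$. The operator $E_{0,\beta}$ replaces $\lambda$ by $\lambda+\beta^\vee$. For $1\leq i\leq n$, the operator $E_{i,\beta}$ replaces $\mu_i$ by $\mu_i-\beta^\vee$.

\begin{prop}\label{count_prop}
Fix $J\geq0$. If $\mu_1,\dots,\mu_n,\lambda$ are far enough from the walls of the dominant chamber, then modulo $v^{J+1}$,
$$
\sum_jf_jv^j\ \equiv\ \prod_{\beta\in\Phi^+}(1-vE_{0,\beta})^{-1}\ \prod_{i=1}^n\ \prod_{\beta\in\Phi^+\setminus\Delta}(1-vE_{i,\beta})\ \ c(\mu_\bullet;\lambda).
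$$
\end{prop}

\begin{proof}
We use the formulas of Macdonald and of Lusztig--Kato; see \cite{Ka82,HKP10}. The Satake transform of the characteristic function of $\Gr_\nu(\bbF_q)$ is $q^{\langle\rho,\nu\rangle}P_\nu$, where the Hall--Littlewood polynomial $P_\nu$ has coefficients in $\bbZ[v]$. For regular $\nu$,
$$
P_\nu=\sum_{w\in W_0}w\Big(z^\nu\prod_{\beta\in\Phi^+}\frac{1-vz^{-\beta^\vee}}{1-z^{-\beta^\vee}}\Big)=\prod_{\beta\in\Phi^+}(1-vR_\beta)\,\chi_\nu .
$$
Here $R_\beta$ lowers the index by $\beta^\vee$, and $\chi$ is given by Weyl's formula.

The characteristic function of $\Gr_{\leq\mu}(\bbF_q)$ thus has transform $q^{\langle\rho,\mu\rangle}A_\mu$, where
$$
A_\mu=\sum_{\nu\leq\mu,\ \nu\text{ dominant}}v^{\langle\rho,\mu-\nu\rangle}P_\nu .
$$
The number of points of the fiber is the value at $t^\lambda$ of the convolution of these characteristic functions. So $\sum_jf_jv^j$ is the coefficient of $P_\lambda$ in $A_{\mu_1}\cdots A_{\mu_n}$.

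Modulo $v^{J+1}$, only those $\nu$ matter for which $\mu-\nu$ is a sum of at most $J$ simple coroots. If $\mu$ is far from the walls, all such $\nu$ are regular dominant. The sum over $\nu$ then acts as $\prod_{\alpha\in\Delta}(1-vR_\alpha)^{-1}$, and we obtain
\begin{equation}\label{atom_eq}
A_\mu\equiv\prod_{\beta\in\Phi^+\setminus\Delta}(1-vR_\beta)\,\chi_\mu .
\end{equation}

Define $p_v$ by $\prod_{\beta\in\Phi^+}(1-vz^{\beta^\vee})^{-1}=\sum_\sigma p_v(\sigma)z^\sigma$. By the Lusztig--Kato formula, the coefficient of $P_\lambda$ in $\chi_\kappa$ is
$$
\sum_{w\in W_0}{\rm sgn}(w)\,p_v\big(w(\kappa+\rho^\vee)-\lambda-\rho^\vee\big).
$$
A term survives modulo $v^{J+1}$ only if $w(\kappa+\rho^\vee)$ differs from $\lambda+\rho^\vee$ by a sum of at most $J$ coroots. For $\lambda$ far from the walls this forces $w=1$. The coefficient is therefore congruent to $p_v(\kappa-\lambda)$. Together with \eqref{atom_eq}, this gives the formula.
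\end{proof}

\subsection{Proof of Theorem \ref{Thm_B}}\label{B_proof}
The numbers $c(\mu_\bullet;\lambda)$ are the dimensions of the graded pieces of the invariant ring $\big(\bbC[\widehat G/\widehat U]^{\otimes(n+1)}\big)^{\widehat G}$, which is a finitely generated domain. Its support generates $L$. Indeed, the support contains all tuples $(\mu_\bullet;\sum\mu_i)$, and it contains $(\mu_\bullet;\sum\mu_i-\alpha^\vee)$ for $\alpha\in\Delta$ when the $\mu_i$ are regular.

By Lemma \ref{ratio_lem} below, a fixed shift of $(\mu_\bullet;\lambda)$ changes $c(\mu_\bullet;\lambda)$ by a factor tending to $1$. Also, the linear forms $\langle\alpha,\mu_i\rangle$ and $\langle\alpha,\lambda\rangle$ for $\alpha\in\Delta$ are positive on the interior of $\calC$, so they tend to infinity. We may therefore apply Proposition \ref{count_prop}, divide by $f_0$, and replace every shift operator by $1$ in the limit. The result is
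$$
(1-v)^{-N}(1-v)^{n(N-r)}=(1-v)^e .
$$
This proves (1).

Up to nilpotents, $F$ is obtained by base change from a projective scheme over $\bbZ$. By generic base change, its Betti numbers in characteristic zero agree with those in large characteristic. So for (2) we may assume that $k=\overline{\bbF}_p$. By the trace formula and \eqref{count_eq}, $f_1$ is the alternating sum of the multiplicities of the Frobenius eigenvalue $p^{D-1}$ in the groups $H^i(F,\bbQ_\ell)$. The weights of $H^i$ are at most $i$ \cite{Del80}, and $H^{2D}$ is pure of weight $2D$. Only $i=2D-2$ and $i=2D-1$ can contribute. Hence $\dim H^{2D-1}(F,\bbQ_\ell)\geq-f_1$, and (2) follows from (1).

A cellular paving of $F$ has exactly $f_0$ cells of dimension $D$. For such a cell $\bbA^{D-f}\times\bbG_m^f$, the group $H_c^{2D-1}$ has dimension $f$. For smaller cells it vanishes. If every cell had $f\leq e-1$, we would get $\dim H^{2D-1}(F,\bbQ_\ell)\leq(e-1)f_0$. By (2) this happens only finitely often, which proves (3). \qed

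\subsection{Type $A_2$ example}\label{A2_example}
Let $G=\SL_3$ and $\theta^\vee=\alpha_1^\vee+\alpha_2^\vee$. Take
$$
n=8,\qquad\mu_1=\dots=\mu_8=3\theta^\vee,\qquad\lambda=21\theta^\vee,
$$
so that $D=6$. These cocharacters are far enough from the walls for the proof of Proposition \ref{count_prop} with $J=1$.

The weight space of $V_\mu$ at $\mu-a\alpha_1^\vee-b\alpha_2^\vee$ agrees with that of the Verma module when $a\leq\langle\alpha_1,\mu\rangle$ and $b\leq\langle\alpha_2,\mu\rangle$. This covers every weight space needed here. The multiplicity at depth $a\alpha_1^\vee+b\alpha_2^\vee$ in an eight-fold product is therefore the coefficient $c_{a,b}$ of $x^ay^b$ in $\big((1-x)(1-y)(1-xy)\big)^{-7}$. Since $(1-x)^{-7}=1+7x+28x^2+84x^3+\cdots$, we find
\begin{align*}
c_{2,2}&=28^2+7^3+28=1155,\\
c_{2,3}=c_{3,2}&=28\cdot84+7^2\cdot28+28\cdot7=3920,\\
c_{3,3}&=84^2+7\cdot28^2+28\cdot7^2+84=14000 .
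\end{align*}
The only non-simple positive root is $\theta$. Hence $f_1=c_{2,3}+c_{3,2}+c_{2,2}-8c_{2,2}=-245$, and
$$
\#F(\mu_\bullet;\lambda)(\bbF_q)=14000\,q^6-245\,q^5+\cdots .
$$
In particular $\dim H^{11}(F,\bbQ_\ell)\geq245$.

\section{Variants: Mirkovi\'c--Vilonen intersections and Iwahori level}

The method of Theorem \ref{Thm_B} also applies to the projective varieties $\overline{S_\lambda}\cap\Gr_{\leq\mu}$. These contain, as open subsets, the intersections paved in \cite[Thm.\,A]{Hai26} for $P=B$.

\begin{thm}
Let $G_{\rm ad}$ be simple with $h\geq5$. Let $\mu$ be regular dominant, and let $\lambda\in\Omega(\mu)$ lie in the relative interior of the convex hull of $W_0\mu$. Then for all large $m$, the variety $\overline{S_{m\lambda}}\cap\Gr_{\leq m\mu}$ has odd cohomology.
\end{thm}

\begin{proof}
By the definition of the Satake transform, the number of points of $S_\nu\cap\Gr_{\leq\mu}$ is $q^{\langle\rho,\mu+\nu\rangle}$ times the coefficient of $z^\nu$ in $A_\mu$. The closure $\overline{S_\lambda}$ is the union of the $S_\nu$ with $\nu\leq\lambda$. For $\mu$ far from the walls, \eqref{atom_eq} shows that the two leading coefficients of the point count are $m_\mu(\lambda)$ and
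$$
\sum_{\alpha\in\Delta}m_\mu(\lambda-\alpha^\vee)-\sum_{\beta\in\Phi^+\setminus\Delta}m_{\mu-\beta^\vee}(\lambda).
$$
Apply Lemma \ref{ratio_lem} to $\bbC[\widehat G/\widehat U]$, graded by highest weight and by weight. Under dilation, the ratio of the second coefficient to the first tends to $2r-N$, which is negative for $h\geq5$. We conclude as in \S\ref{B_proof}.
\end{proof}

The question in \cite{dCHL18} was posed for all parahoric levels.

\begin{cor}
Suppose that $G_{\rm ad}$ has a simple factor not of type $A_1$, and let $P$ be a parahoric subgroup with $I\subset P\subset K$. Then some convolution morphism for Schubert varieties in $LG/P$ has a fiber which is not paved by affine spaces. If some simple factor has $h\geq5$, then two Schubert varieties suffice.
\end{cor}

\begin{proof}
By Theorem \ref{Thm_B}, choose $F=F(\mu_\bullet;\lambda)$ with odd $\bbQ_\ell$-cohomology. The preimages of the $\Gr_{\leq\mu_i}$ in $LG/P$ are Schubert varieties. The fiber of their convolution morphism over a lift of $t^\lambda$ is smooth and projective over $F$, with fibers $(K/P)^{n-1}$. Pullback along such a map is injective on $\bbQ_\ell$-cohomology.
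\end{proof}

\section{Appendix}

We include a proof of the standard regularity property of multigraded Hilbert functions used above.

\begin{lem}\label{ratio_lem}
Let $R=\bigoplus_{p\in L}R_p$ be a finitely generated domain over $\bbC$, graded by a lattice $L$, with $c(p)=\dim R_p$ finite. Suppose that $S=\{p\mid c(p)\neq0\}$ generates $L$, and let $\calC$ be the cone generated by $S$. Let $\Gamma$ be a closed cone whose nonzero points are interior to $\calC$. Then for each $s\in L$,
$$
c(p+s)/c(p)\longrightarrow1\qquad\text{as }p\to\infty\text{ in }\Gamma\cap L .
$$
\end{lem}

\begin{proof}
Write $p\preceq p'$ if $p'-p\in S$. Since $R$ is a domain, this implies $c(p)\leq c(p')$. Since $S$ is a finitely generated semigroup which generates $L$, it contains all lattice points in some translate of $\calC$. For nonzero $\eta\in S$, the function $m\mapsto c(m\eta)$ is nondecreasing and eventually quasi-polynomial. It is therefore asymptotic to a positive multiple of $m^\delta$, for some $\delta\leq\dim R$.

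It suffices to consider a sequence $p_i\to\infty$ such that $p_i/|p_i|$ converges to an interior point $y$ of $\calC$. Fix $0<\varepsilon<1$. Choose $\eta\in S$ and $\tau>0$, with $\tau\eta$ so close to $y$ that $y-(1-\varepsilon)\tau\eta$ and $(1+\varepsilon)\tau\eta-y$ are interior to $\calC$. For large $i$, both $p=p_i$ and $p=p_i+s$ satisfy
$$
\big\lfloor(1-\varepsilon)\tau|p_i|\big\rfloor\,\eta\ \preceq\ p\ \preceq\ \big\lceil(1+\varepsilon)\tau|p_i|\big\rceil\,\eta .
$$
Hence the upper limits of $c(p_i+s)/c(p_i)$ and of its inverse are both at most $\big(\tfrac{1+\varepsilon}{1-\varepsilon}\big)^{\dim R}$. Let $\varepsilon$ tend to $0$.
\end{proof}

\end{document}
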